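\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\FI}{\mathbf{FI}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\lw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\reg}{reg}

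\title[Extremal regularity for tca's]{Extremal regularity for twisted commutative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be the free twisted commutative algebra on $d$ generators of degree~1, in characteristic~0. Given bounds on the degrees in any initial part of a minimal free resolution, we determine the largest possible regularity of an $A$-module. The answer is exact for torsion modules, and exact up to an additive error of at most $d^2-1$ in general. In particular, if the first $d+1$ terms have regularity $\rho$, then the module has regularity at most $(\lceil d/2\rceil+1)\rho+d^2-1$. The number of terms and the coefficient of $\rho$ are optimal, and the constant term is optimal up to a factor of~4.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}

Fix a complex vector space $E$ of dimension $d\ge1$, and consider the twisted commutative algebra (tca) $A=\Sym(E\otimes\bC^\infty)$. An $A$-module will always carry a compatible polynomial action of $\GL_\infty$; it need not be finitely generated. Write $t_i(M)$ for the supremum of the degrees in which $\Tor_i^A(M,\bC)$ is non-zero, and put
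\[
\reg_n(M)=\max_{0\le i\le n}\,(t_i(M)-i),\qquad \reg(M)=\sup_n\,\reg_n(M).
\]
Sam and Snowden \cite[Theorem~1.1]{tcareg} proved that $\reg(M)$ is bounded by some function of the $t_i(M)$ with $i\le 1+\lfloor d^2/4\rfloor$. They asked whether this range is optimal, and whether the function can be made explicit.

In this paper we find the best such function, up to an additive constant. For a set $P=\{p_1<\dots<p_d\}$ of positive integers and a partition $\nu$, put
\[
h(P)=\sum_{a=1}^d(p_a-a),\qquad \nu(P)=\sum_{p\in P}\nu_p,\qquad
R_n(\nu)=|\nu|-\min_{h(P)\le n}\nu(P).
\]
Thus $R_n(\nu)$ is the largest number of boxes that can remain after deleting $d$ rows of $\nu$, possibly empty, at a cost $h(P)$ of at most $n$. For integers $0\le\rho_0\le\dots\le\rho_n$, define
\[
\Phi_d(\rho_0,\dots,\rho_n)=\sup\{\,|\nu| : R_i(\nu)\le\rho_i\text{ for }0\le i\le n\,\}.
\]
Recall that the {\bf torsion submodule} of $M$ consists of the elements killed by a power of the homogeneous maximal ideal of $A$. Our main result is as follows.

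\begin{theorem}\label{thm:main}
Let $n\ge d$ and $0\le\rho_0\le\dots\le\rho_n$. Then $\Phi=\Phi_d(\rho_0,\dots,\rho_n)$ is finite. Consider the $A$-modules $M$ with $t_i(M)\le\rho_i+i$ for $0\le i\le n$.
\begin{enumerate}
\item[(a)] Every such module satisfies $\reg(M)\le\Phi+d^2-1$.
\item[(b)] The torsion submodule of every such module vanishes in degrees greater than $\Phi$. If $M$ is torsion, then $\reg(M)\le\Phi$.
\item[(c)] Some such module has finite length, top degree $\Phi$, and regularity $\Phi$.
\end{enumerate}
\end{theorem}

For instance, $\Phi_1(\rho_0,\rho_1)=\rho_0+\rho_1$ and $\Phi_2(\rho_0,\rho_1,\rho_2)=\min(2\rho_2,\rho_0+\rho_1+\rho_2)$. When all the $\rho_i$ are equal, we obtain a bound in closed form for every $d$.

\begin{theorem}\label{thm:slope}
Every $A$-module $M$ satisfies
\[
\reg(M)\le\big(\lceil d/2\rceil+1\big)\reg_d(M)+d^2-1.
\]
For every $\rho\ge0$ there is a finite length module with $\reg_d(M)=\rho$ and $\reg(M)=(\lceil d/2\rceil+1)\rho$. More generally, for $m\ge1$ we have
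\[
\reg(M)\le\Big(1+\frac{\lceil d/2\rceil}{m}\Big)\reg_{md}(M)+d^2-1,
\]
and if $d$ is even then the coefficient is optimal for every $m$.
\end{theorem}

No function of $t_0(M),\dots,t_{d-1}(M)$ bounds the regularity (Example~\ref{ex:fewer}). The one quantity that we do not determine exactly is the additive constant for modules that are not torsion. It cannot be omitted when $d\ge 2$: in neither theorem can $d^2-1$ be replaced by a number smaller than $\lfloor d^2/4\rfloor$ (Proposition~\ref{prop:grass}).

\begin{remark}
For $d=1$, $A$-modules are $\FI$-modules. If $t_1(M)>t_0(M)$, then Theorem~\ref{thm:main}(a) becomes the bound $t_0(M)+t_1(M)-1$ of Church and Ellenberg \cite{ce}, which they proved over any coefficient ring. Gan and Ta \cite{gt} bound regularity for a different generalization, namely $\FI^m$-modules. Finiteness of regularity for finitely generated $A$-modules was proved in \cite{symu1}. We do not use the structure theory of \cite{symu1}, on which \cite{tcareg} is based.
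\end{remark}

\begin{remark}
The extremal modules are the torsion injectives $\bS_\nu(E^*\oplus\bC^\infty)$. To compare an arbitrary module with them, we regard a Koszul cycle as a system of differential forms with values in a free resolution. We show that these forms cannot vanish on the Schubert cells in a space of matrices, and read off weights of syzygies at torus fixed points.

The non-vanishing rests on classical ideas: the fundamental class of a subvariety and the trace of differential forms (see \cite{ae}), used in the spirit of Hochster's canonical elements \cite{hochster}. Related links between Koszul cycles, syzygies and differential forms appear in \cite{chpsu,muniz}.
\end{remark}

\subsection{Applications}

Let $M_N=M(\bC^N)$, a module over the polynomial ring $A(\bC^N)$, and let $\ell(M)$ be the supremum of the number of rows of a partition occurring in $M$. In \cite{tcareg}, the regularity of every $M_N$ is bounded by an unspecified function of $\reg(M_k)$, where $k=\ell(M)+\lfloor d^2/4\rfloor+d+1$. We lower $k$ and supply the function.

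\begin{theorem}\label{thm:stable}
Suppose that $\ell(M)$ is finite, and let $k=\ell(M)+d$. Then for all $N$ we have $\reg(M_N)\le(\lceil d/2\rceil+1)\reg(M_k)+d^2-1$.
\end{theorem}

\subsection{Open questions}

\begin{itemize}
\item Can $d^2-1$ be replaced by $\lfloor d^2/4\rfloor$ in Theorems~\ref{thm:main} and~\ref{thm:slope}?
\item What is the optimal bounding function for $\FI_d$-modules in positive characteristic? Our proof uses both semi-simplicity and division by the degree of a finite map.
\end{itemize}

\subsection{Outline}

The extremal modules are described in \S\ref{s:bg}. In \S\ref{s:prelim} we prove a non-vanishing theorem for Koszul cycles, which involves no group action. In \S\ref{s:regbd} we apply it to Schubert cells and prove Theorems~\ref{thm:main} and~\ref{thm:slope}. The additive constant, general coefficients and Theorem~\ref{thm:stable} are treated in \S\ref{s:add}.

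\subsection{Notation}

We put $\bV=\bC^\infty$ and $[N]=\{1,\dots,N\}$, and write $\bS_\lambda$ for a Schur functor. Partitions are padded with zeros. The letter $P$ always denotes a set of $d$ positive integers. The supremum of the empty set is $-\infty$. We also use $t_i$, $\reg_n$ and $\reg$ for graded modules over ordinary polynomial rings. A {\bf cone} is a subvariety of a vector space that is stable under multiplication by non-zero scalars.

\section{Background on tca's}\label{s:bg}

\subsection{Generalities}

A polynomial representation of $\GL_\infty$ is a direct sum of representations $\bS_\lambda(\bV)$. It is graded by $|\lambda|$, and can be evaluated on $\bC^N$ by an exact tensor functor. For an $A$-module $M$, the groups $\Tor_\bullet^A(M,\bC)$ are the homology of the Koszul complex $\lw^\bullet(E\otimes\bV)\otimes M$. They therefore commute with evaluation, and so
\begin{equation}\label{eq:eval}
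\reg_n(M)=\sup_N\,\reg_n(M_N),\qquad \reg(M)=\sup_N\,\reg(M_N).
\end{equation}

\subsection{The extremal modules}

Identify $E\otimes\bV$ with the abelian Lie subalgebra $\Hom(E^*,\bV)$ of $\mathfrak{gl}(E^*\oplus\bV)$. Its enveloping algebra is $A$, so
\[
I_\nu=\bS_\nu(E^*\oplus\bV)
\]
is an $A$-module. It has finite length and top degree $|\nu|$. (These are the indecomposable torsion injectives of \cite[\S5.2]{symu1}, but we will not need injectivity.) Kostant's theorem \cite{kostant} computes its Lie algebra homology:
\[
\Tor_i^A(I_\nu,\bC)=\bigoplus_{h(P)=i}\bS_{\beta(P)}(E^*)\otimes\bS_{\gamma(P)}(\bV),
\]
where $\beta(P)=(\nu_{p_a}-p_a+a)_{1\le a\le d}$ and $\gamma(P)=(\nu_q+\#\{p\in P:p>q\})_{q\notin P}$.

\begin{proposition}\label{prop:kostant}
We have $\reg_n(I_\nu)=R_n(\nu)$ for all $n$, and $\reg(I_\nu)=|\nu|$.
\end{proposition}

\begin{proof}
The summand indexed by $P$ has degree $|\gamma(P)|=|\nu|-\nu(P)+h(P)$. Moreover, $\nu(P)=0$ if $p_1$ is large.
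\end{proof}

\begin{example}\label{ex:fewer}
If $h(P)<d$ then $1\in P$. Hence, for the one-row partition $(b)$, we have $\reg_{d-1}(I_{(b)})=0$ and $\reg(I_{(b)})=b$.
\end{example}

\section{Preliminary results}\label{s:prelim}

\subsection{Koszul complexes and local cohomology}

Let $X$ be a complex vector space of dimension $D$, let $U=X^*$ and $S=\Sym(U)$, and let $\fm\subset S$ be the ideal generated by $U$. We identify the Koszul resolution of $\bC$ with the complex $\Omega_X$ of differential forms on $X$. Here $\Omega^a_X=S\otimes\lw^aU$ is in homological degree $a$, and the differential is contraction with the Euler vector field. This differential commutes with restriction of forms to any cone, since the Euler field is tangent to cones.

For an $S$-module $M$, the complex $\Hom(\lw^\bullet U,M)$ computes $\Ext^\bullet_S(\bC,M)$. Self-duality of the Koszul complex gives
\begin{equation}\label{eq:selfdual}
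\Tor^S_{D-j}(M,\bC)=\Ext_S^j(\bC,M)\otimes\lw^DU.
\end{equation}
If $x_1,\dots,x_j\in U$ are linearly independent, the natural maps from Koszul complexes to \v Cech complexes give a commutative square
\begin{equation}\label{eq:square}
\begin{CD}
\Ext^j_S(\bC,M) @>>> M/(x)M\\
@VVV @VVV\\
\rH^j_\fm(M) @>>> \rH^j_{(x)}(M).
\end{CD}
\end{equation}
The top map evaluates a cocycle on $x_1\wedge\dots\wedge x_j$, and the right map sends $f$ to the \v Cech class $[f/x_1\cdots x_j]$. All of this is equally valid over an extension field of $\bC$.

The next lemma is standard. We include the proof because our modules need not be finitely generated.

\begin{lemma}\label{lem:top}
Let $M$ be a non-zero, non-negatively graded $S$-module such that $\rH^\bullet_\fm(M)$ vanishes in all large degrees. Then $\rho=\reg(M)$ is finite, and for some $j$ the map $\Ext^j_S(\bC,M)\to\rH^j_\fm(M)$ is non-zero in degree $\rho-j$.
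\end{lemma}

\begin{proof}
Consider the spectral sequence
\[
\mathrm{E}_2^{a,b}=\Ext^a_S(\bC,\rH^b_\fm(M))\implies\Ext^{a+b}_S(\bC,M).
\]
The abutment is non-zero by \eqref{eq:selfdual} and Nakayama's lemma. So there is a largest integer $\rho'$ such that $\rH^j_\fm(M)_{\rho'-j}\ne0$ for some $j$; fix such a $j$. As a subquotient of $\Hom(\lw^aU,\rH^b_\fm(M))$, the term $\mathrm{E}_2^{a,b}$ vanishes in degrees greater than $\rho'-a-b$. By \eqref{eq:selfdual}, this gives $\rho\le\rho'$.

The space $\rH^j_\fm(M)_{\rho'-j}$ is killed by $\fm$, so it lies in $\mathrm{E}_2^{0,j}$. All differentials vanish on it, since their targets have $a+b=j+1$ and so are zero in degree $\rho'-j$. It is therefore in the image of $\Ext^j_S(\bC,M)$, which also shows that $\rho=\rho'$.
\end{proof}

\subsection{Generic linear sections}

Write $D=i+j$ with $i,j\ge0$, and choose a basis $u_1,\dots,u_D$ of $U$. Let $s_{ab}$ be indeterminates, for $a\in[j]$ and $b\in[D]$, and let $K$ be an algebraic closure of $\bC(s_{ab})$. Put $x_a=\sum_bs_{ab}u_b$. The {\bf generic subspace} of dimension $i$ is the subspace $X'\subset X_K$ defined by $x_1=\dots=x_j=0$.

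\begin{definition}
A class in $\Tor_i^S(M,\bC)=\rH_i(\Omega_X\otimes_SM)$ is {\bf visible} if a cycle representing it has non-zero image in $\Omega^i_{X'}\otimes_SM$.
\end{definition}

This does not depend on the representative, because $\Omega^{i+1}_{X'}=0$. If $i=D$, every non-zero class is visible.

\begin{lemma}\label{lem:visible}
If a class in $\Ext^j_S(\bC,M)$ has non-zero image in $\rH^j_\fm(M)$, then the corresponding class in $\Tor_i^S(M,\bC)$ is visible.
\end{lemma}

\begin{proof}
Under \eqref{eq:selfdual}, restriction to $X'$ is, up to a non-zero scalar, the top map in \eqref{eq:square} for $M_K=M\otimes K$. It thus suffices to show that $\rH^j_\fm(M_K)\to\rH^j_{(x)}(M_K)$ is injective.

Fix $c\in[D]$. In the polynomial ring $S[u_c^{-1}][s_{ab}]$ over $S[u_c^{-1}]$, we can replace the variables $s_{1c},\dots,s_{jc}$ by $x_1,\dots,x_j$. Hence the local cohomology of $M[u_c^{-1}][s_{ab}]$ with respect to $(x)$ is concentrated in cohomological degree $j$. This remains true after the flat base change $\bC[s_{ab}]\to K$. As $c$ was arbitrary, $\rH^b_{(x)}(M_K)$ is $\fm$-power torsion for $b<j$. In the spectral sequence $\rH^a_\fm(\rH^b_{(x)}(M_K))\Rightarrow\rH^{a+b}_\fm(M_K)$, the terms with $a>0$ and $b<j$ therefore vanish. So the edge map in degree $j$ is injective.
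\end{proof}

\subsection{Restriction to cones}

In this subsection, $K$ is any algebraically closed field of characteristic~0, $X'$ is a $K$-vector space of dimension $i$, and $S'=K[X']$, with homogeneous maximal ideal $\fm$.

\begin{proposition}\label{prop:cone}
Let $F$ be a complex of free $S'$-modules with $F_a=0$ for $a<0$. Let $\eta=(\eta_a)$, with $\eta_a\in\Omega^{i-a}_{X'}\otimes F_a$, be a cycle in the total complex $\Omega_{X'}\otimes_{S'}F$. Suppose that $\eta_0$ has non-zero image in $\Omega^i_{X'}\otimes\rH_0(F)$. Then for every irreducible closed cone $Y\subset X'$ of dimension $k\ge1$, the $k$-form $\eta_{i-k}$ has non-zero restriction to the smooth locus of $Y$.
\end{proposition}

\begin{proof}
Let $L$ be the image of $\Omega^k_{X'}$ in $\Omega^k_{K(Y)/K}$; it is a finitely generated graded $S'$-module. Restriction to $Y$ commutes with the differential and kills $(k+1)$-forms. It therefore defines a chain map $\gamma\colon\Omega_{X'}\to L[k]$, that is, a cocycle for $\Ext^k_{S'}(K,L)$. Let $\bar\gamma$ be its image in $\rH^k_\fm(L)$.

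We first show that $\bar\gamma\ne0$. Choose linear forms $y_1,\dots,y_k$ such that $K[Y]$ is finite over $C=K[y_1,\dots,y_k]$, and put $dy=dy_1\wedge\dots\wedge dy_k$. By \eqref{eq:square}, $\bar\gamma$ maps to $[dy/y_1\cdots y_k]\in\rH^k_{(y)}(L)$. We have $\Omega^k_{K(Y)/K}=K(Y)\,dy$, and we define $\Tr(f\,dy)=\Tr_{K(Y)/K(y)}(f)\,dy$.

This trace maps $L$ into $C\,dy$. Indeed, let $\fp\subset C$ be a prime of height one, and let $B$ be the integral closure of $C_\fp$ in $K(Y)$. Then $B$ is a semi-local Dedekind domain containing $K[Y]$, and $\Omega^1_{B/K}$ is free of rank $k$. The Jacobian of $y$ with respect to a basis generates the zeroth Fitting ideal of $\Omega^1_{B/C_\fp}$. This ideal is the different $\mathfrak d$, as the residue extensions are separable \cite[III, \S7]{serre}. Thus $L\subset\Omega^k_{B/K}=\mathfrak d^{-1}dy$, and so $\Tr(L)\subset C_\fp\,dy$. Intersecting over all $\fp$ proves the assertion.

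The $C$-linear map $\Tr\colon L\to C\,dy$ sends $[dy/y_1\cdots y_k]$ to $[K(Y):K(y)]$ times the class of the same name in $\rH^k_{(y)}(C\,dy)$. This is non-zero in characteristic~0. Hence $\bar\gamma\ne0$.

By local duality \cite[\S6]{hartshorne}, the Yoneda pairing gives an isomorphism
\[
\rH^k_\fm(L)\cong\Hom_{S'}\big(\Ext^{i-k}_{S'}(L,\Omega^i_{X'}),\ \rH^i_\fm(\Omega^i_{X'})\big).
\]
So there is a morphism $\theta\colon L[k]\to\Omega^i_{X'}[i]$ in the derived category of $S'$-modules whose induced map on local cohomology does not kill $\bar\gamma$. Then $\theta\gamma$ is a non-zero element of $\Ext^i_{S'}(K,\Omega^i_{X'})$. This space is one-dimensional, and is spanned by the projection $\pi\colon\Omega_{X'}\to\Omega^i_{X'}[i]$. After scaling $\theta$, we have $\pi=\theta\gamma$ in the derived category.

Tensoring with $F$, we see that the map induced by $\pi$ factors as
\[
\rH_i(\Omega_{X'}\otimes F)\xrightarrow{\ \gamma\ }\rH_{i-k}(L\otimes F)\xrightarrow{\ \theta\ }\Omega^i_{X'}\otimes\rH_0(F).
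\]
The composite sends $[\eta]$ to $[\eta_0]\ne0$. The first map sends $[\eta]$ to the class of the restriction of $\eta_{i-k}$ to $Y$, so this restriction is non-zero.
\end{proof}

\section{Regularity bounds}\label{s:regbd}

Let $V=\bC^N$, with $N\ge1$ and standard basis $v_1,\dots,v_N$. We apply \S\ref{s:prelim} with
\[
U=E\otimes V,\qquad X=\Hom(V,E^*),\qquad S=A(\bC^N),\qquad D=dN.
\]
We regard $z\in X$ as a matrix with columns $z_q=z(v_q)$. Highest weights are taken with respect to the upper triangular subgroup of $\GL_N$. A {\bf polynomial $S$-module} is a $\GL_N$-equivariant $S$-module that is a direct sum of representations $\bS_\lambda(V)$, with $\lambda$ a partition. Its weights $w$ have non-negative entries, and a vector of weight $w$ has degree $|w|=\sum_q w_q$. Such a module has an equivariant minimal free resolution $F$, with $F_a=S\otimes W_a$ and $W_a\cong\Tor_a^S(M,\bC)$.

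\subsection{Schubert cells and weights of syzygies}

Given $P$, put
\[
Q=[N]\setminus P,\qquad b_q=\#\{p\in P:p<q\}.
\]
Then $h(P)$ is the sum of $d-b_q$ over all positive integers $q\notin P$. We say that $P$ is {\bf $s$-packed} if its elements greater than $s$ form an initial segment, possibly empty, of $s+1,s+2,\dots$. If $P$ is $s$-packed and $s\le N$, then $P$ is $N$-packed and
\begin{equation}\label{eq:packed}
h(P)=\sum_{q\in Q,\ q\le s}(d-b_q).
\end{equation}

Let $Z_P\subset X$ be the set of $z$ such that, for each $q\in[N]$, the column $z_q$ lies in the span of the earlier columns if and only if $q\in Q$. A point of $Z_P$ is given by linearly independent columns $z_p$ for $p\in P\cap[N]$, together with $b_q$ arbitrary coefficients for each $q\in Q$. Thus $Z_P$ is a smooth, irreducible, locally closed cone. It is stable under the upper triangular subgroup, and it has codimension $h(P)$ if $P$ is $N$-packed.

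\begin{proposition}\label{prop:weights}
Let $M$ be a polynomial $S$-module such that $\Tor^S_i(M,\bC)$ contains a visible highest weight vector of weight $\lambda$. Suppose that $P$ is $N$-packed and that $h=h(P)<i$. Then $\Tor_h^S(M,\bC)$ has a weight $w$ with $w_q=\lambda_q-a_q$ for all $q\in Q$, where
\[
0\le a_q\le b_q,\qquad\sum_{q\in Q}a_q\le i-h-1.
\]
\end{proposition}

\begin{proof}
Let $F$ be the minimal resolution of $M$. The map $\Omega_X\otimes F\to\Omega_X\otimes M$ is an equivariant quasi-isomorphism. By semi-simplicity, the given class is represented by a cycle $\eta=(\eta_a)$ in $\Omega_X\otimes F$ that is itself a highest weight vector of weight $\lambda$. Put $k=i-h\ge1$. Then $\eta_h$ is a $k$-form on $X$ with values in $W_h$. It has weight $\lambda$, and it is fixed by the upper unitriangular matrices.

Extend scalars to the field $K$ over which the generic subspace $X'$ of dimension $i$ is defined, and write $Z=Z_P$. The cones $\overline Z$ and $\overline Z\setminus Z$ are defined over $\bC$. Hence every component of $\overline Z\cap X'$ has dimension $k$, while $(\overline Z\setminus Z)\cap X'$ has dimension at most $k-1$. Let $Y$ be a component of $\overline Z\cap X'$. It is a cone, and $Y\cap Z$ is open and dense in it.

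Since the class is visible, Proposition~\ref{prop:cone} applies to the restrictions of $F$ and $\eta$ to $X'$. So there is a non-zero point $z\in Y\cap Z$, smooth on $Y$, such that $\eta_h(z)$ is non-zero on $\lw^kT_zY$. As $z\in T_zY\subset T_zZ$, we obtain
\begin{equation}\label{eq:nonzero}
\eta_h(z)(z\wedge\tau)\ne0\quad\text{for some }\tau\in\lw^{k-1}T_zZ.
\end{equation}

The set of $z\in Z$ satisfying \eqref{eq:nonzero} is stable under the upper unitriangular matrices. These act by adding multiples of columns to later columns, so we may assume that $z_q=0$ for all $q\in Q$. Then $z$ is fixed by the torus $\mathbf T$ of diagonal matrices whose entries outside $Q$ equal~1. The tangent space $T_zZ$ consists of the matrices whose $q$th column lies in the span of $\{z_p:p\in P,\ p<q\}$ for every $q\in Q$. Its non-zero $\mathbf T$-weights are therefore the $-\varepsilon_q$ with $q\in Q$, with multiplicity $b_q$; here $\varepsilon_q$ is the weight of $v_q$.

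In \eqref{eq:nonzero} we may take $\tau$ to be a wedge of $k-1$ weight vectors. Let $a_q$ be the number of these that have weight $-\varepsilon_q$. Then $a_q\le b_q$ and $\sum a_q\le k-1$. Since $\eta_h$ has weight $\lambda$ and $z$ has weight~0, the non-zero vector \eqref{eq:nonzero} of $W_h\otimes K$ has $\mathbf T$-weight $(\lambda_q-a_q)_{q\in Q}$. Any of its non-zero components for the full diagonal torus has a weight of the required form.
\end{proof}

\subsection{Bounds on torsion}

Every partition occurring in the torsion of $M$ forces a lower bound on every $t_n(M)$.

\begin{proposition}\label{prop:torsion}
Let $M$ be an $A$-module whose torsion submodule contains $\bS_\nu(\bV)$. Then $t_n(M)\ge n+R_n(\nu)$ for all $n\ge0$.
\end{proposition}

\begin{proof}
The submodule generated by $\bS_\nu(\bV)$ vanishes in large degrees, and its top degree piece is killed by $E\otimes\bV$. The partitions occurring in that piece occur in $A\otimes\bS_\nu(\bV)$, so they contain $\nu$. Enlarging $\nu$ does not decrease $R_n(\nu)$. We may thus assume that $\bS_\nu(\bV)$ is killed by $E\otimes\bV$.

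Choose $P$ with $h(P)\le n$ and $R_n(\nu)=|\nu|-\nu(P)$. By increasing $p_d$, we may assume that $h(P)=n$. Take $N$ larger than $n$, $p_d$ and the number of rows of $\nu$. Then $\Tor^S_D(M_N,\bC)$ contains $\bS_\nu(V)\otimes\lw^DU$. It therefore contains a highest weight vector of weight $(\nu_1+d,\dots,\nu_N+d)$, which is automatically visible. Proposition~\ref{prop:weights} and \eqref{eq:packed} give
\[
t_n(M)\ge|w|\ge\sum_{q\in Q}(\nu_q+d-b_q)=|\nu|-\nu(P)+n.\qedhere
\]
\end{proof}

\subsection{Comparison with the extremal modules}

For a general module, we replace the socle by a class in local cohomology.

\begin{lemma}\label{lem:bounded}
Let $M$ be a non-zero polynomial $S$-module with $\reg_d(M)$ finite. Then $\rho=\reg(M)$ is finite, and for some $i$ the space $\Tor_i^S(M,\bC)$ contains a visible highest weight vector of degree $\rho+i$.
\end{lemma}

\begin{proof}
Let $\fb\subset S$ be the ideal generated by the $d$ variables spanning $E\otimes v_1$, and let $\fb'$ be generated by the remaining variables. The local cohomology $\rH^\bullet_\fb(S)$ is concentrated in cohomological degree $d$, and its weights have first entry at most $-d$. If $F$ is the minimal resolution of $M$, it follows that $\rH^b_\fb(M)$ is a subquotient of $\rH^d_\fb(F_{d-b})$. So its weights satisfy $w_1\le t_{d-b}(M)-d\le\reg_d(M)$.

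The generators of $\fb'$ have weights with first entry~0. The torus-equivariant spectral sequence $\rH^a_{\fb'}(\rH^b_\fb(M))\Rightarrow\rH^{a+b}_\fm(M)$, computed with \v Cech complexes, now shows that all weights of $\rH^\bullet_\fm(M)$ satisfy $w_1\le\reg_d(M)$. This is a rational representation of $\GL_N$, so its set of weights is stable under permutations. It therefore vanishes in degrees greater than $N\reg_d(M)$.

By Lemma~\ref{lem:top}, $\rho$ is finite and the equivariant map $\Ext^j_S(\bC,M)\to\rH^j_\fm(M)$ is non-zero in degree $\rho-j$, for some $j$. It is then non-zero on some highest weight vector of that degree. Now apply \eqref{eq:selfdual} and Lemma~\ref{lem:visible}, with $i=D-j$.
\end{proof}

\begin{theorem}\label{thm:compare}
Let $M$ be a non-zero polynomial $S$-module with $\reg_d(M)$ finite. Then there is a partition $\nu$ such that
\[
\reg(M)\le|\nu|+d^2-1\qquad\text{and}\qquad R_n(\nu)\le\reg_n(M)\quad\text{for all }n\ge0.
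\]
\end{theorem}

\begin{proof}
Let $\rho$ and $i$ be as in Lemma~\ref{lem:bounded}, and let $\lambda$ be the weight of the visible vector, so that $|\lambda|=\rho+i$. Define a partition $\mu$ by $\mu_q=\max(\lambda_q-d,0)$, and let $s\le N$ be its number of rows. Now $\lambda$ is a weight of $\lw^iU\otimes M$, and all weights of $\lw^iU$ have entries at most $d$. Hence $M$ has a weight of degree $\rho$ that is entrywise at least $\mu$, and so $|\mu|\le\rho$. Form $\nu$ by appending rows of length one to $\mu$ until
\[
|\nu|=\max(|\mu|,\ \rho-d^2+1).
\]
Then $|\nu|\le\rho\le|\nu|+d^2-1$.

Since $\nu(P)\ge\mu(P)$, it remains to prove that
\begin{equation}\label{eq:goal}
\reg_n(M)\ge|\nu|-\mu(P)\qquad\text{whenever }h(P)\le n.
\end{equation}
Replacing the elements of $P$ greater than $s$ by $s+1,s+2,\dots$ does not change $\mu(P)$ and does not increase $h(P)$. We may thus assume that $P$ is $s$-packed. Put $h=h(P)$. If $h\ge i$, then $\reg_n(M)=\rho\ge|\nu|$, and \eqref{eq:goal} holds.

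Suppose that $h<i$, and let $w$ be the weight provided by Proposition~\ref{prop:weights}. Its entries are non-negative, and we estimate $|w|$ in two ways. First, using $a_q\le b_q$ and \eqref{eq:packed},
\[
|w|\ge\sum_{q\in Q,\ q\le s}(\mu_q+d-b_q)=|\mu|-\mu(P)+h.
\]
Second, using $\sum a_q\le i-h-1$ and $\lambda(P)\le\mu(P)+d^2$,
\[
|w|\ge|\lambda|-\lambda(P)-(i-h-1)\ge(\rho-d^2+1)-\mu(P)+h.
\]
Together these give $t_h(M)-h\ge|\nu|-\mu(P)$, which proves \eqref{eq:goal}.
\end{proof}

\subsection{The main theorem}

The last ingredient is an inequality for partitions.

\begin{lemma}\label{lem:comb}
For every partition $\nu$ and every $m\ge1$, we have
\[
|\nu|\le\Big(1+\frac{\lceil d/2\rceil}{m}\Big)R_{md}(\nu).
\]
Equality holds if $m=1$ and $\nu$ is a rectangle with $\lceil d/2\rceil+1$ rows. It also holds if $d$ is even and $\nu$ is a multiple of the staircase $(d+2m-1,\dots,2,1)$.
\end{lemma}

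\begin{proof}
Put $a=d+2m$. The condition $h(P)\le md$ says exactly that the elements of $P$ have mean at most $(a+1)/2$. The reflection $q\mapsto a+1-q$ has $m+\lceil d/2\rceil$ orbits on $[a]$. Remove from $[a]$ the $m$ orbits on which the sum of the $\nu_q$ is largest. What remains is a symmetric set with $d$ or $d+1$ elements; in the second case, remove its largest element as well. The resulting set $P$ has $h(P)\le md$, and so
\[
R_{md}(\nu)\ge|\nu|-\nu(P)\ge\frac{m}{m+\lceil d/2\rceil}\sum_{q\le a}\nu_q+\sum_{q>a}\nu_q\ge\frac{m}{m+\lceil d/2\rceil}\,|\nu|.
\]

Now let $\nu$ have $c=\lceil d/2\rceil+1$ rows of length $\rho$. If $P$ omits two elements of $[c]$, then at least $d-c+2=\lfloor d/2\rfloor+1$ elements of $P$ exceed both of them, and so $h(P)\ge2\lfloor d/2\rfloor+2>d$. Hence $R_d(\nu)\le\rho$, which forces equality for $m=1$.

Finally, let $\nu_q=b\max(a-q,0)$. If $h(P)\le md$, then
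\[
\nu(P)\ge b\sum_{p\in P}(a-p)\ge\frac{bd(a-1)}{2}=\frac da\,|\nu|.
\]
Thus $|\nu|\ge(1+\frac d{2m})R_{md}(\nu)$, which forces equality when $d$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:comb}, we have $\Phi\le(\lceil d/2\rceil+1)\rho_d<\infty$.

(a) Fix $N$ with $M_N\ne0$. As the $\rho_i$ are weakly increasing, \eqref{eq:eval} gives $\reg_i(M_N)\le\rho_i$ for $i\le n$. The partition $\nu$ that Theorem~\ref{thm:compare} attaches to $M_N$ therefore has $|\nu|\le\Phi$, and so $\reg(M_N)\le\Phi+d^2-1$. Now take the supremum over $N$.

(b) If $\nu$ occurs in the torsion submodule, then $R_i(\nu)\le\rho_i$ for $i\le n$ by Proposition~\ref{prop:torsion}, and so $|\nu|\le\Phi$. The Koszul complex shows that a module vanishing in degrees greater than $\Phi$ has regularity at most $\Phi$.

(c) Take $M=I_\nu$, where $\nu$ attains the supremum defining $\Phi$, and apply Proposition~\ref{prop:kostant}.
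\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
We may assume that $M\ne0$ and that $\reg_{md}(M)$ is finite. Apply Theorem~\ref{thm:main}(a) with $n=md$ and $\rho_i=\reg_i(M)$, and bound $\Phi$ by Lemma~\ref{lem:comb}. The optimality statements follow from Proposition~\ref{prop:kostant} and the equality cases of that lemma.
\end{proof}

\begin{example}
We verify the formulas given in the introduction. For $d=1$, we have $|\nu|\le R_0(\nu)+R_1(\nu)$, and $\nu=(\rho_1,\rho_0)$ attains $\rho_0+\rho_1$. For $d=2$, put $e=\sum_{q\ge5}\nu_q$. The constraints are
\[
\nu_3+\nu_4+e\le\rho_0,\qquad\nu_2+\nu_4+e\le\rho_1,\qquad\max(\nu_1+\nu_4,\ \nu_2+\nu_3)+e\le\rho_2.
\]
They imply $|\nu|\le\min(2\rho_2,\rho_0+\rho_1+\rho_2)$, and $\nu=(\rho_2,\rho_1,\min(\rho_0,\rho_2-\rho_1))$ attains this value.
\end{example}

\section{Additional results}\label{s:add}

\subsection{The additive constant}

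The largest dimension of a Grassmannian of $E$, which governs the number of terms used in \cite{tcareg}, reappears here as a lower bound for the additive constant. Note that $\Phi_d(0,\dots,0)=0$ when $n\ge d$.

\begin{proposition}\label{prop:grass}
For every $n$ there is an $A$-module $M$ with $\reg_n(M)=0$ and $\reg(M)=\lfloor d^2/4\rfloor$.
\end{proposition}

\begin{proof}
For $d=1$, take $M=A$. Otherwise, let $Y$ be the Grassmannian of quotients of $E$ of rank $r=\lfloor d/2\rfloor$, which has dimension $e=\lfloor d^2/4\rfloor$. Let $\mathcal R$ and $\mathcal Q$ be its tautological subbundle and quotient bundle, and let $\mathcal O(1)=\det\mathcal Q$. By Borel--Weil--Bott, $\bS_\beta(\mathcal Q)\otimes\bS_\alpha(\mathcal R)$ has no higher cohomology if $\beta_r\ge\alpha_1$.

Fix $k\ge n+e$, and put $M=\rH^0(Y,\Sym(\mathcal Q\otimes\bV)(k))$. The sheaf $\Sym(\mathcal Q\otimes\bV)(k)$ has no higher cohomology, so pushing forward its Koszul resolution \cite[Theorem~5.1.2]{weyman} gives
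\[
\Tor_i^A(M,\bC)_{i+c}=\rH^c\big(Y,\lw^{i+c}(\mathcal R\otimes\bV)(k)\big)=\bigoplus_{|\alpha|=i+c}\rH^c(Y,\bS_\alpha(\mathcal R)(k))\otimes\bS_{\alpha^\dagger}(\bV),
\]
where $\alpha^\dagger$ is the transpose of $\alpha$. This vanishes for $c>e$. If $i\le n$ and $0<c\le e$, then $\alpha_1\le k$, so it again vanishes. Hence $\reg_n(M)=0$ and $\reg(M)\le e$. On the other hand, if $\alpha$ has $d-r$ rows of length $k+d$, then $\bS_\alpha(\mathcal R)(k)\cong\mathcal O(-d)$ is the canonical bundle, and its $\rH^e$ is non-zero. Thus $\reg(M)=e$.
\end{proof}

\subsection{General coefficients}

The upper bounds in Theorems~\ref{thm:main} and~\ref{thm:slope} also hold for modules over the free tca on $d$ generators of degree~1 with coefficients in any commutative $\mathbf Q$-algebra. Indeed, the Koszul complex and the torsion submodule are unchanged when we restrict coefficients to $\mathbf Q$. Extending scalars from $\mathbf Q$ to $\bC$ then changes neither the $t_i$ nor the degrees of the torsion.

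\subsection{Proof of Theorem~\ref{thm:stable}}

We follow the reduction in \cite[\S5.2]{tcareg}. By the Littlewood--Richardson rule, every partition occurring in $\lw^i(E\otimes\bV)\otimes M$ has at most $\ell(M)+i$ rows. So for $i\le d$, no constituent of $\Tor^A_i(M,\bC)$ vanishes on $\bC^k$, and therefore $\reg_d(M)=\reg_d(M_k)\le\reg(M_k)$. The result now follows from Theorem~\ref{thm:slope} and \eqref{eq:eval}. \qed

\begin{thebibliography}{CHPSU}

\bibitem[AE]{ae} B.~Ang\'eniol, F.~El Zein, La classe fondamentale relative d'un cycle, \emph{Bull. Soc. Math. France, M\'em.} {\bf 58} (1978).

\bibitem[CHPSU]{chpsu} M.~Chardin, S.~H.~Hassanzadeh, C.~Polini, A.~Simis, B.~Ulrich, Bounds on the degrees of vector fields, arXiv:2403.09870.

\bibitem[CE]{ce} T.~Church, J.~S.~Ellenberg, Homology of FI-modules, \emph{Geom. Topol.} {\bf 21} (2017), arXiv:1506.01022.

\bibitem[GT]{gt} W.~L.~Gan, K.~Ta, Bounding regularity of $\mathrm{FI}^m$-modules, arXiv:2407.20428.

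\bibitem[Ha]{hartshorne} R.~Hartshorne, \emph{Local Cohomology} (a seminar given by A.~Grothendieck), Lecture Notes in Math. {\bf 41}, Springer, 1967.

\bibitem[Ho]{hochster} M.~Hochster, Canonical elements in local cohomology modules and the direct summand conjecture, \emph{J. Algebra} {\bf 84} (1983).

\bibitem[Ko]{kostant} B.~Kostant, Lie algebra cohomology and the generalized Borel--Weil theorem, \emph{Ann. of Math.} {\bf 74} (1961).

\bibitem[Mu]{muniz} A.~Muniz, $p$-forms from syzygies, arXiv:2212.11845.

\bibitem[SS1]{symu1} S.~V Sam, A.~Snowden, GL-equivariant modules over polynomial rings in infinitely many variables.~II, \emph{Forum Math. Sigma} {\bf 7} (2019), arXiv:1703.04516.

\bibitem[SS2]{tcareg} S.~V Sam, A.~Snowden, Regularity bounds for twisted commutative algebras, arXiv:1704.01630.

\bibitem[Se]{serre} J.-P.~Serre, \emph{Local Fields}, Graduate Texts in Math. {\bf 67}, Springer, 1979.

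\bibitem[We]{weyman} J.~Weyman, \emph{Cohomology of Vector Bundles and Syzygies}, Cambridge Tracts in Math. {\bf 149}, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
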